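\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\begin{center}
{\LARGE\textbf{Moduli Spaces of Black Hole Attractors\\[6pt] without Duality Symmetry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the moduli spaces of non-BPS attractors in $\mathcal{N}=2$, $d=4$ supergravity with $n$ vector multiplets and an arbitrary special K\"ahler scalar manifold. For almost all charges they are isotropic if the central charge $Z$ is non-zero, and complex analytic if $Z=0$. In the first case the familiar $n-1$ flat directions occur only for locally symmetric manifolds ($n\geq2$); for the others the sharp bound is $n-2$. For every cubic prepotential we express the $Z=0$ attractors with non-zero D6 charge through the BPS stabilization equations and compute the signature of their Hessian. Their moduli spaces are open subsets of the singular locus of the cubic. Every real projective variety with a smooth real point arises in this way from stable attractors of a geodesically complete model. In particular, in both non-BPS classes, open sets of charges with discrete stabilizer can have flat directions.
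\end{abstract}

At the horizon of a static, spherically symmetric, extremal black hole (BH) of ungauged $\mathcal{N}=2$, $d=4$ supergravity, the scalars $z^i$ ($i=1,\dots,n$) of the vector multiplets reach a critical point of the effective potential \cite{FKS,FGK}
\begin{equation}
V(z,Q)=|Z|^2+g^{i\bar j}Z_i\bar Z_{\bar j},\qquad Z_i\equiv D_iZ .
\end{equation}
Here $Q=(p^\Lambda,q_\Lambda)\in\R^{2n+2}$ is the charge vector, $Z$ is the central charge, and $g_{i\bar j}$ is the metric of the special K\"ahler manifold $\cM$. The entropy is $\pi$ times the critical value. With $\bar Z^i\equiv g^{i\bar j}\bar Z_{\bar j}$, the \textit{attractor equations} are
\begin{equation}
\partial_iV=2\bar ZZ_i+iC_{ijk}\bar Z^j\bar Z^k=0 . \label{att}
\end{equation}
Their solutions fall into three classes: BPS ($Z_i=0$), non-BPS with $Z\neq0$, and non-BPS with $Z=0$. We call a connected component $N$ of the critical set of $V(\cdot,Q)$ a \textit{moduli space}, and we call a critical point \textit{stable} if it is a local minimum.

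When $\cM$ is symmetric, the charge orbits were classified in \cite{BFGM}. Ferrara and Marrani \cite{FM,FMrev} showed that each moduli space is then the stabilizer of $Q$ in the duality group, divided by its maximal compact subgroup. For $Z\neq0$ this is a real special manifold of dimension $n-1$, and for $Z=0$ it is a Hermitian symmetric space.

Less is known otherwise. In any cubic geometry, the $Z\neq0$ solutions of \cite{TT} have $n-1$ massless modes. These are exactly flat for D0--D6 charges \cite{NTT,CFM}, but are in general lifted at quartic order for other charges \cite{NTT,ZZ}. Attractors with $Z=0$ were studied for homogeneous spaces in \cite{DFT}. In the $st^2$ and $stu$ models they follow from the BPS ones by conjugating some of the scalars \cite{BMOS}. Recently, Zhang and Zhou \cite{ZZ} exhibited an eight-modulus cubic with a manifold of stable $Z=0$ attractors.

We prove four statements, none of which assumes that $\cM$ is homogeneous. Statement \textbf{A} gives the structure of the moduli spaces in any special geometry, and a converse to the result of \cite{FM}. Statements \textbf{B} and \textbf{C} construct flat directions in cubic geometries, for $Z=0$ and $Z\neq0$ respectively, from the singular points of the cubic. Statement \textbf{D} shows that these directions need not come from any duality symmetry.

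\bigskip

We first fix the conventions (see \textit{e.g.} \cite{CDF}). The manifold $\cM$ is connected, its metric is positive definite, and we pass to a cover on which there is no monodromy. The holomorphic section is $\Omega=(X^\Lambda,F_\Lambda)$. We put
\[
\langle a,b\rangle=a^\Lambda b_\Lambda-a_\Lambda b^\Lambda,\qquad h(a,b)=i\langle a,\bar b\rangle,\qquad e^{-K}=h(\Omega,\Omega).
\]
The sections $\cV=e^{K/2}\Omega$ and $U_i=D_i\cV$ obey
\begin{equation}
D_iU_j=iC_{ijk}g^{k\bar k}\bar U_{\bar k},\qquad \bar D_{\bar j}U_i=g_{i\bar j}\cV,\qquad \bar D_{\bar j}\cV=0 , \label{SG}
\end{equation}
and $Z=\langle Q,\cV\rangle$. One has $\bar D_{\bar l}C_{ijk}=0$, and $D_lC_{ijk}$ is totally symmetric. The locally symmetric special geometries are those with $D_lC_{ijk}=0$ \cite{CVP}.

The space $W=\mathrm{span}(U_i,\bar\cV)$ is Lagrangian. The Hermitian form $h$ is negative definite on $W$ and positive definite on $\bar W$. Let $P_-$ and $P_+$ be the projections of $\C^{2n+2}=W\oplus\bar W$ onto the two summands. Then
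\begin{equation}
w\equiv P_-Q=-i\bar Z^iU_i-iZ\bar\cV,\qquad Q=w+\bar w,\qquad V=-h(w,w). \label{w}
\end{equation}
Varying the charges at fixed $z$ gives
\begin{equation}
\delta V=\langle\tilde Q,\delta Q\rangle,\qquad \tilde Q\equiv-i(w-\bar w), \label{dual}
\end{equation}
where $\tilde Q$ is the scalar-dependent Freudenthal dual of $Q$ \cite{FMY}. Along any curve $(z(s),Q(s))$ with $\dot z=\xi$, Eqs.~(\ref{SG}) and (\ref{w}) give
\begin{equation}
iP_+\dot w=\overline{Z_j\xi^j}\;\cV+\left(iC_{ijk}\bar Z^j\xi^k+Zg_{i\bar j}\bar\xi^{\bar j}\right)g^{i\bar l}\bar U_{\bar l}. \label{wdot}
\end{equation}

The pairs $(z,Q)$ with $Q\neq0$ that solve (\ref{att}) form a real analytic set. Fix a locally finite partition of it into connected analytic submanifolds (\textit{strata}), each contained in one of the three classes \cite{BM}. We call $Q$ \textit{generic} if it is a regular value of the projection $(z,Q)\mapsto Q$ on every stratum. By Sard's theorem, the non-generic charges have measure zero.

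\medskip
\textbf{A. Arbitrary special geometry.} \textit{Let $Q$ be generic and let $N$ be one of its moduli spaces. Then $\tilde Q$ and $|Z|$ are constant on $N$. Moreover:}

\textit{i) If $N$ is non-BPS with $Z\neq0$, the K\"ahler form vanishes on it and $\dim_\R N\leq n-1$. For $n\geq2$, equality implies $D_lC_{ijk}=0$ on all of $\cM$.}

\textit{ii) If $Z=0$, then $N$ is a complex analytic subset of $\cM$ and $\dim_\C N\leq n-1$. Equality implies $C_{ijk}=0$ on all of $\cM$.}
\medskip

The two bounds are attained by the symmetric cubic models and by the quadratic series, respectively \cite{FM}. For symmetric spaces the constancy of $\tilde Q$ is known \cite{FMOT}.

We start with the usual argument for generating families of Lagrangian submanifolds. On a stratum $S$, Eq.~(\ref{dual}) gives $dV=\langle\tilde Q,dQ\rangle$. Since this form is closed,
\[
\langle d\tilde Q(\xi),dQ(\eta)\rangle=\langle d\tilde Q(\eta),dQ(\xi)\rangle
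\]
for all $\xi,\eta$ tangent to $S$. Over a generic charge $dQ$ is onto, so $dQ(\xi)=0$ implies $d\tilde Q(\xi)=0$. Hence $w$ is locally constant on the fibre $S_Q$. By (\ref{wdot}), the tangent vectors of $S_Q$ satisfy
\begin{equation}
Z_i\xi^i=0,\qquad iC_{ijk}\bar Z^j\xi^k+Zg_{i\bar j}\bar\xi^{\bar j}=0 . \label{flat}
\end{equation}
The first equation shows that $|Z|$ is locally constant on $S_Q$ too. The connected set $N$ is a countable union of components of such fibres. The continuous functions $\tilde Q$ and $|Z|$ thus take countably many values on $N$, and so are constant.

Suppose $Z=0$ on $N$, and let $w$ be the constant value of (\ref{w}). Consider the points $z$ at which
\[
w=\alpha\,\Omega(z)+v^i\partial_i\Omega(z)\ \text{ for some }\alpha,v,\qquad C_{ijk}v^jv^k=0,\qquad\langle\Omega(z),\bar w\rangle=0 .
\]
These conditions are holomorphic in $z$, because $e^{-K}C_{ijk}$ is. They hold on $N$, and every point obeying them is critical for $Q=w+\bar w$. So $N$ is a connected component of a complex analytic set, of dimension at most $n-1$ by (\ref{flat}). If equality holds, some stratum has real dimension $(2n+2)+(2n-2)=4n$. This is the dimension of the whole bundle $\{Z=0\}$ over $\cM$. Then $C_{ijk}v^jv^k$ vanishes for an open set of $(z,v)$, and $C=0$ by analyticity. This proves \textit{ii)}.

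Now let $Z\neq0$ and $Z_i\neq0$. By (\ref{flat}), $g_{i\bar j}\eta^i\bar\xi^{\bar j}$ is symmetric in the tangent vectors $\xi,\eta$, hence real. So the tangent spaces are isotropic subspaces of the hyperplane $Z_i\xi^i=0$, and $\dim_\R N\leq n-1$.

Assume equality, so that some stratum has dimension $3n+1$. Restrict to an open part of it on which the projection to $\cM$ has constant rank. Its fibres have dimension at least $n+1$. To describe them, use a unitary frame and write $v^\#=C(v,v,\cdot)$ and $C(v)=C(v,v,v)$. Put $\bar Z^i=\mu v^i$, where $\mu$ is a local solution of $\mu^2/\bar\mu=2i\bar Z$. Then (\ref{att}) becomes
\begin{equation}
v^\#=\bar v . \label{idem}
\end{equation}
Two real parameters are accounted for by $\mu$, so (\ref{idem}) has a manifold $I$ of non-zero solutions with $\dim I\geq n-1$.

A tangent vector of $I$ obeys $2C(v,\xi,\cdot)=\bar\xi$. Thus $\xi$ and $i\xi$ are both tangent only if $\xi=0$. Contracting with $v$ gives $2\,\bar v\cdot\xi=\overline{\bar v\cdot\xi}$, that is $\bar v\cdot\xi=0$. Therefore $\dim I=n-1$, the fibres have dimension exactly $n+1$, and the stratum covers an open subset of $\cM$. It also follows that $C(v)=|v|^2\equiv1/\kappa$ is constant on $I$ (taken connected), and that $\R_+I$ is a totally real $n$-dimensional submanifold of $\C^n$. On this submanifold (\ref{idem}) gives
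\begin{equation}
\bar C(v^\#,v^\#,\cdot)=\kappa\,C(v)\,v . \label{adj}
\end{equation}
Both sides are holomorphic in $v$, so (\ref{adj}) holds for all $v$. Up to the smooth function $\kappa(z,\bar z)>0$, it is the adjoint identity of cubic Jordan algebras \cite{GST}.

Differentiating (\ref{adj}) in $v$ gives
\[
4\,\bar C\big(v^\#,C(v,\xi,\cdot),\cdot\big)=\kappa\big[C(v)\,\xi+3\,C(v,v,\xi)\,v\big].
\]
So both $\bar C(v^\#,\cdot,\cdot)$ and $C(v,\cdot,\cdot)$ are invertible when $C(v)\neq0$. Next apply $\eta^lD_l$ to (\ref{adj}), and let $E=\eta^lD_lC$. Since $D_l\bar C=0$, the vector $\bar C(v^\#,E(v,v,\cdot),\cdot)$ is proportional to $v$. By invertibility and (\ref{adj}), $E(v,v,\cdot)$ is proportional to $v^\#$, and the factor must be $E(v)/C(v)$. This says that $E(v)/C(v)$ has zero gradient. Hence $D_lC_{ijk}=\alpha_lC_{ijk}$ for some covector $\alpha$. If $\alpha\neq0$, total symmetry gives $C_{ijk}\propto\alpha_i\alpha_j\alpha_k$, and $C(v,\cdot,\cdot)$ is not invertible for $n\geq2$. So $DC=0$ on an open set, and everywhere by analyticity. This proves \textbf{A}.

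In \cite{FMrev} the count of $n-1$ flat directions was extended to homogeneous non-symmetric spaces. By \textbf{A}, in any non-symmetric geometry it can hold only for a set of charges of measure zero. The D0--D6 charges lie in this exceptional set.

\bigskip

We now turn to cubic geometries. Let $f(z)=\frac16d_{ijk}z^iz^jz^k$ with $d_{ijk}$ real, and $f_i=\partial_if$. With $z=x+i\lambda$,
\begin{equation}
\Omega(z)=(1,z^i,-f,f_i),\qquad\langle\Omega(z),\Omega(z')\rangle=f(z-z'),\qquad e^{-K}=8f(\lambda), \label{cubic}
\end{equation}
and $C_{ijk}=-e^Kd_{ijk}$. The scalar manifold is $\cM=\R^n+i\cK$, where $\cK$ is a connected open cone on which $f>0$ and $-\partial^2\log f$ is positive definite. We write $d_v$ for the matrix $d_{ijk}v^k$. For $\lambda\in\cK$, the matrix $d_\lambda$ has signature $(1,n-1)$.

The central object is the singular locus of the complex cubic hypersurface,
\begin{equation}
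\Sigma=\left\{[v]\in\PP^{n-1}(\C):\ d_{ijk}v^jv^k=0\right\}.
\end{equation}
For $[v]\in\Sigma$ let $r=\mathrm{rank}\,d_v$. The dimension of $\Sigma$ at $[v]$ is at most $n-r-1$. If it equals $n-r-1$, then $\Sigma$ is smooth there and we call $[v]$ \textit{regular}. For $[v]\in\Sigma$ one has
\begin{equation}
\Omega(z+tv)=\Omega(z)+t\,v^i\partial_i\Omega(z). \label{line}
\end{equation}
So each point of $\Sigma$ gives a line through every point of the Lagrangian cone $\cL=\{\zeta\Omega(u):\zeta\in\C^*,\,u\in\C^n\}$. The link between singular cubics and lines on Legendrian varieties is due to Landsberg and Manivel \cite{LM}.

\medskip
\textbf{B. Non-BPS, $Z=0$.} \textit{Let $\zeta\in\C^*$ and $u\in\C^n$, with $y=\im u$, satisfy}
\begin{equation}
Q=2\,\re\big(\zeta\,\Omega(u)\big),\qquad f(y)<0 . \label{stab}
\end{equation}
\textit{Let $N_u$ be the set of those points}
\begin{equation}
z=u-2i\,\frac{f(y)}{v^jf_j(y)}\,v,\qquad[v]\in\Sigma,\quad v^jf_j(y)\neq0, \label{zu}
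\end{equation}
\textit{which lie in $\cM$. It is biholomorphic to an open subset of $\Sigma$.}

\textit{i) Every point of $N_u$ is a $Z=0$ critical point, with $w=\zeta\Omega(u)$ and entropy $-8\pi|\zeta|^2f(y)$. All $Z=0$ critical points with $p^0\neq0$ arise in this way.}

\textit{ii) Let $d_y$ have $\nu_+$ positive and $\nu_0$ zero eigenvalues. At the point (\ref{zu}), the numbers of positive, negative and zero eigenvalues of the real Hessian of $V$ are}
\begin{equation}
r+2+\nu_+,\qquad r-\nu_+-\nu_0,\qquad 2(n-r-1)+\nu_0 . \label{sig}
\end{equation}

The equations in (\ref{stab}) are the BPS stabilization equations, which Shmakova \cite{Shm} reduced to $n$ real quadratic equations. Here they are solved outside $\cM$. For the $stu$ model, (\ref{zu}) conjugates one scalar, as in \cite{BMOS}. By \textbf{A}, for generic $Q$ with $p^0\neq0$ the $Z=0$ moduli spaces are exactly the connected components of the sets $N_u$.

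To prove \textit{i)}, note from (\ref{att}) and (\ref{w}) that $z$ is a $Z=0$ critical point precisely when
\begin{equation}
w=v^i\big(\partial_i\Omega+\partial_iK\,\Omega\big)(z),\qquad[v]\in\Sigma . \label{wv}
\end{equation}
The first component of this vector is $\zeta=v^i\partial_iK$, and $p^0=2\,\re\zeta$. If $\zeta\neq0$, then (\ref{line}) gives $w=\zeta\Omega(u)$, with
\begin{equation}
u=z+\frac v\zeta=z-2i\,\frac{f(\lambda)}{v^jf_j(\lambda)}\,v . \label{uz}
\end{equation}
Then $V=-h(w,w)=-8|\zeta|^2f(y)$, so $f(y)<0$. Writing $z=u+tv$, the condition $h(\Omega(z),w)=0$ reads
\[
0=f(2iy+tv)=-8if(y)-4t\,v^jf_j(y),
\]
which is (\ref{zu}). Conversely, let $z$ be given by (\ref{zu}). By (\ref{line}), $\zeta\Omega(u)$ is a combination of $\Omega(z)$ and $v^i\partial_i\Omega(z)$, and it is $h$-orthogonal to $\Omega(z)$. So it has the form (\ref{wv}) after rescaling $v$. Finally, $z-u$ is the representative of $[v]$ in a fixed affine hyperplane, which gives the biholomorphism.

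To prove \textit{ii)}, let $H$ be the Hessian, and let $T$ be the tangent space of $\cL$ at $w$. Move $z$ with velocity $\xi$, keep $v$ fixed in (\ref{wv}), and set $Q=w+\bar w$. This is a curve of critical points along which $w$ stays in $\cL$. Write $\dot w=a+b\in T$, with $a\in W$ and $b\in\bar W$.

The derivative of $w$ at fixed $Q$ is $\dot w-P_-\dot Q=b-\bar b$. That of $\tilde Q$ is therefore $-2i(b-\bar b)$. Differentiating the criticality condition along the curve and using (\ref{dual}), we get
\begin{equation}
H(\xi,\xi)=2i\langle b-\bar b,\dot Q\rangle=4\,h(b,b)+4\,\re\big(i\langle b,a\rangle\big). \label{Hab}
\end{equation}
By (\ref{wdot}), $b$ is given by the pair $(d_v\xi,\overline{Z_j\xi^j})$. Adding multiples of $v$ to $\xi$ changes only the second entry, and does so freely. So $b$ ranges over a complex subspace $B\subset\bar W$ of dimension $r+1$. For fixed $v$, the maps (\ref{zu}) and (\ref{uz}) are inverse to each other. Hence the vectors $\dot w$ together with $\C w$ span $T$, and $B=P_+T$.

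Let $T_0=T\cap W$, on which $h$ is negative definite, and let $T_1$ be its $h$-orthogonal complement in $T$. Since $T$ is Lagrangian, $\bar B$ is orthogonal to $T_0$, and $W=T_0\oplus\bar B$ by dimension. So $T_1$ is the graph of a linear map $b\mapsto a$ from $B$ to $\bar B$. The bilinear form $i\langle b,a'\rangle$ on $B$ is symmetric, again because $T$ is Lagrangian. Takagi's factorization gives an orthonormal basis $b_\alpha$ of $B$ and numbers $\rho_\alpha\geq0$ such that the vectors
\[
\tau_\alpha=b_\alpha+\rho_\alpha\bar b_\alpha\qquad(\alpha=1,\dots,r+1)
\]
are a basis of $T_1$. They satisfy $h(\tau_\alpha,\tau_{\alpha'})=(1-\rho_\alpha^2)\,\delta_{\alpha\alpha'}$. If $\dot w=\sum c_\alpha\tau_\alpha$ modulo $T_0$, then (\ref{Hab}) becomes
\begin{equation}
H(\xi,\xi)=4\sum_\alpha\left[(1+\rho_\alpha)(\re c_\alpha)^2+(1-\rho_\alpha)(\im c_\alpha)^2\right]. \label{Hdiag}
\end{equation}

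It remains to find the signature of $h$ on $T=\mathrm{span}(\Omega(u),\partial_i\Omega(u))$. By (\ref{cubic}), $h$ is negative on $\Omega(u)$. On the orthogonal complement its matrix is $2\,(d_y-\partial f\otimes\partial f/f)$, evaluated at $y$. The form in brackets agrees with $d_y$ on the hyperplane $f_i(y)\xi^i=0$, which is orthogonal to $y$ for both forms. On $y$ it takes the value $-3f(y)>0$, whereas $d_y$ takes the value $6f(y)<0$. So $h|_T$ has $\nu_++1$ positive and $\nu_0$ zero eigenvalues. These are the numbers of $\rho_\alpha<1$ and of $\rho_\alpha=1$. Since $\xi\mapsto(c_\alpha)$ is onto $\C^{r+1}$, Eq.~(\ref{Hdiag}) gives (\ref{sig}). This proves \textbf{B}.

We shall use three consequences.

\smallskip
\textbf{1.} \textit{Every point of $\Sigma$ is realized by an open cone of charges.} If $\nu_0=0$, then $h|_T$ is non-degenerate and $T\cap\bar T=0$, so $(\zeta,u)\mapsto Q$ is a local diffeomorphism. Given $[v]$, the polynomial $v^jf_j$ is not zero, because $d_\lambda$ is invertible. Where it does not vanish, (\ref{uz}) is a local diffeomorphism, so we can arrange $\det d_y\neq0$.

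\smallskip
\textbf{2.} \textit{Let $[v]$ be regular, on a component $Y\subset\Sigma$ of dimension $k$, and suppose that it gives a point of $N_u$ with $\nu_+=r$. Then the whole part of $N_u$ coming from $Y$ is a manifold of stable critical points.} The middle number in (\ref{sig}) cannot be negative. So $\nu_0=0$, and the rank is at least $\nu_+=n-k-1$ everywhere on $N_u$. On $Y$ the rank is at most $n-k-1$. All these points are therefore regular, $H\geq0$ there, and $\ker H$ is the tangent space of $N_u$. By the Morse--Bott lemma they are local minima, with no other critical points nearby.

\smallskip
\textbf{3.} \textit{If $[v]\in\Sigma$ is real and $\lambda=\lambda_0+sv\in\cK$ for all $s\geq0$, then $\nu_+=r$ for large $s$.} Let $\alpha=v^jf_j(\lambda_0)$, so that $f(\lambda)=f(\lambda_0)+s\alpha$. The norm of $v$ is proportional to $|\alpha|$, hence $\alpha>0$. Eq.~(\ref{uz}) gives $y=\lambda_0-s'v$, with $s'=s+2f(\lambda_0)/\alpha$.

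On the plane $\Pi=\mathrm{span}(v,\lambda_0)$, every form $d_{\lambda_0}+t\,d_v$ has signature $(1,1)$, and $d_v$ has rank one. Since $d_v\lambda_0=d_{\lambda_0}v$, the $d_{\lambda_0}$-orthogonal complement $\Pi^\perp$ is also $d_v$-orthogonal to $\Pi$. On $\Pi^\perp$ the form $d_{\lambda_0}+s\,d_v$ is negative definite for all $s\geq0$. So $d_v\leq0$ there, with rank $r-1$. For large $s'$, the form $d_y=d_{\lambda_0}-s'd_v$ thus has $1+(r-1)$ positive eigenvalues.

\smallskip
For the magic models over a division algebra of dimension $A$, one has $n=3A+3$ and $r=A+2$. With $\nu_+=r$, Eq.~(\ref{sig}) returns the $2A+6$ massive and $4A$ massless modes of \cite{BFGM,FM}. In the octonionic case $\Sigma$ is the complex Cayley plane, the compact dual of the moduli space $E_{6(-14)}/(SO(10)\otimes U(1))$.

\bigskip

Real points of $\Sigma$ also produce flat directions with $Z\neq0$. At a point $\lambda\in\cK$ put
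\[
\ell=\partial\log f,\qquad G=-\partial^2\log f=4g,\qquad c=d/f(\lambda).
\]
We use $G$ to regard $c(\xi,\eta)\equiv c(\xi,\eta,\cdot)$ as a vector, and we define a product by $G(\xi\circ\eta,\cdot)=\frac12\partial^3\log f\,(\xi,\eta,\cdot)$. Then $\ell=G(\lambda,\cdot)$, $\ell(\lambda)=3$, and
\begin{equation}
\begin{aligned}
c(\lambda,\xi)&=\ell(\xi)\lambda-\xi,\\
2\,\xi\circ\eta&=c(\xi,\eta)+\ell(\xi)\eta+\ell(\eta)\xi+\big[G(\xi,\eta)-\ell(\xi)\ell(\eta)\big]\lambda .
\end{aligned}\label{prod}
\end{equation}
For real $[v]\in\Sigma$ one has $G(v,v)=\ell(v)^2$, so we may normalize $\ell(v)=1$. Let $v'=\lambda-v$. Then $G(v,v')=0$, $G(v',v')=2$, and
\begin{equation}
\begin{gathered}
c(v,v)=0,\qquad c(v,v')=v',\qquad c(v',v')=2v,\\
v\circ v=v,\qquad v\circ v'=0,\qquad v'\circ v'=v' .
\end{gathered}\label{st2}
\end{equation}
These are the relations of the $st^2$ model. The symmetric operator $c(v,\cdot)$ preserves the orthogonal complement of $v$ and $v'$. Let $\xi_a$ ($a=1,\dots,n-2$) be an orthonormal eigenbasis there, with eigenvalues $-\beta_a$. By (\ref{prod}),
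\begin{equation}
\begin{gathered}
c(v,\xi_a)=-\beta_a\xi_a,\qquad c(v',\xi_a)=-(1-\beta_a)\xi_a,\\
v\circ\xi_a=\tfrac12(1-\beta_a)\xi_a,\qquad v'\circ\xi_a=\tfrac12(1+\beta_a)\xi_a .
\end{gathered}\label{beta}
\end{equation}
Exactly $n-r-1$ of the $\beta_a$ vanish.

\medskip
\textbf{C. Non-BPS, $Z\neq0$.} \textit{Let $[v]$ be a real regular point of $\Sigma$, at which $\Sigma$ has dimension $k$. Suppose that at some $\lambda\in\cK$ no $\beta_a$ equals $1$. Then every charge in some open cone has a manifold of critical points with $V=4|Z|^2$, of real dimension $k+1$, with non-degenerate transverse Hessian. These points can be taken stable if the numbers $\beta_a(1-\beta_a)$ are all $\geq0$ or all $\leq0$.}
\medskip

We work in the unitary frame given by twice a $G$-orthonormal real basis. In coordinates $\partial_jK=\frac i2\ell_j$, and the Christoffel symbols are $\Gamma(\xi,\eta)=i\,\xi\circ\eta$. The frame components are therefore $C=-c$ and
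\begin{equation}
iDC(\xi,\xi,\eta,\eta)=2\big[\ell(\xi)\,c(\xi,\eta,\eta)-c(\xi\circ\xi,\eta,\eta)-2\,c(\xi,\xi\circ\eta,\eta)\big]. \label{DC}
\end{equation}
Let $\chi=\chi_1v+\chi_2v'$, with $\chi_1=e^{2i\theta}$ and $\chi_2=e^{-i\theta}$. By (\ref{st2}), $c(\chi,\chi)=2\bar\chi$. So for every $\mu\in\C^*$ the charge defined by
\begin{equation}
\bar Z^j=\mu\chi^j,\qquad\bar Z=i\mu^2/\bar\mu \label{fam}
\end{equation}
solves (\ref{att}), with $V=4|\mu|^2=4|Z|^2$.

The second-order term of $V$ is $V_{i\bar j}\xi^i\bar\xi^j+\re(V_{ij}\xi^i\xi^j)$. Differentiating (\ref{att}) with the help of (\ref{SG}) gives
\begin{equation}
\begin{aligned}
V_{i\bar j}&=2\big(|Z|^2\delta_{ij}+Z_i\overline{Z_j}+C_{ikm}\bar Z^k\,\overline{C_{jlm}\bar Z^l}\,\big),\\
V_{ij}&=4i\bar ZC_{ijk}\bar Z^k+iD_iC_{jkl}\bar Z^k\bar Z^l .
\end{aligned}\label{hess}
\end{equation}
Take $|\mu|=1$. By (\ref{st2}) and (\ref{beta}), the Hessian splits into one block for the plane of $v,v'$ and one block for each $\xi_a$.

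On the plane, (\ref{DC}) with $\xi=\chi$ vanishes by (\ref{st2}). The matrix $c(\chi,\cdot,\cdot)$ has singular value $2$ along $\chi$, and its determinant has modulus $2$, so its other singular value is $1$. The eigenvalues of this block are then $16\pm8$ and $4\pm4$: three are positive and one is zero.

For the block of $\xi_a$, put
\[
m_a=\beta_a\chi_1+(1-\beta_a)\chi_2,\qquad\delta_a=\beta_a(1-\beta_a)(\chi_1-\chi_2)^2 .
\]
Eqs.~(\ref{beta}) and (\ref{DC}) give $iDC(\chi,\chi,\xi_a,\xi_a)=2\delta_a$. Hence
\[
V_{a\bar a}=2(1+|m_a|^2),\qquad V_{aa}=-4\mu^4m_a+2\mu^2\delta_a ,
\]
and the eigenvalues are $V_{a\bar a}\pm|V_{aa}|$. Since $|\delta_a|^2=(1-|m_a|^2)^2$, their product is
\begin{equation}
16\,\re(\mu^2m_a\bar\delta_a)=-64\,\beta_a(1-\beta_a)\,\sin^2\!\big(\tfrac{3\theta}2\big)\;\re\big(\mu^2e^{-i\theta}m_a\big). \label{det}
\end{equation}
Choose $\mu^2=\mp1$ and $\theta\neq0$ small, so that $e^{-i\theta}m_a$ is close to $1$. Then (\ref{det}) has the sign of $\pm\beta_a(1-\beta_a)$. The Hessian therefore has nullity $k+1$. Under the sign assumption, one of the two choices of $\mu^2$ makes it positive semi-definite.

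Now let $z$, the real point $[v]\in\Sigma$, $\theta$ and $\mu$ all vary in (\ref{fam}). This gives a family of critical pairs $(z,Q)$ with $2n+k+3$ real parameters. The family is immersed. Indeed, at fixed $z$ the value of $Z$ determines $\mu$ locally. Moreover $\chi=\chi_2\lambda+(\chi_1-\chi_2)v$ with $\chi_1\neq\chi_2$, and the variations of $\theta$ and of $v$ move $\chi$ inside the plane of $v,v'$ and orthogonally to it, respectively.

A tangent vector of the family with $\dot Q=0$ lies in the kernel of the Hessian. So the projection to $Q$ has rank at least $(2n+k+3)-(k+1)=2n+2$, and it is a submersion. Its fibres are $(k+1)$-dimensional manifolds of critical points. Near the chosen point the remaining $2n-k-1$ eigenvalues keep their signs. The Morse--Bott lemma completes the proof of \textbf{C}.

At $\theta=0$, Eq.~(\ref{det}) reproduces the $n-1$ massless modes of \cite{TT}. The same formul\ae\ also check \textbf{B} independently. For $Z=0$ and $\bar Z^j=v^j$ they give the eigenvalues $2\beta_a^2\pm2|\beta_a(1-\beta_a)|$. Both are positive exactly when $\beta_a>\frac12$, which is when $d_y=d_\lambda-2d_v$ is positive on $\xi_a$.

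As a first example, take $n\geq3$ and
\begin{equation}
f=t_0\,(t_+t_--\phi\cdot\phi)-\gamma\,t_0^3,\qquad\phi\in\R^{n-3},\quad\gamma\neq0, \label{ex}
\end{equation}
near a point with $\phi=0$ and $0<t_0\ll t_\pm$. Here $\Sigma$ contains the quadric $t_0=t_+t_--\phi\cdot\phi=0$. The vector $v$ along $t_+$ has $r=2$, so it is regular, with $k=n-3$. At $v'$ one has $t_+t_-=\gamma t_0^2$, and so
\[
\det d_{v'}=8\gamma t_0^3\,(-2t_0)^{n-3}\neq0 .
\]
Thus no $\beta_a$ equals $1$, and exactly one is non-zero. For that one $\delta_a\neq0$, so $DC\neq0$. By \textbf{C}, this non-symmetric model has stable attractors with $n-2$ flat directions for an open cone of charges. Together with \textbf{A}, this shows that \textit{for generic charges, the largest number of $Z\neq0$ flat directions in a non-symmetric special geometry with $n\geq3$ is exactly $n-2$.}

\bigskip

Our second family of examples shows how arbitrary the moduli spaces can be. By an \textit{infinitesimal duality} we mean an element of $\mathfrak{sp}(2n+2,\R)$ tangent to $\cL$.

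\medskip
\textbf{D. Flat directions without symmetry.} \textit{Let $Y$ be an irreducible complex projective variety of dimension $k\geq1$, defined over $\R$, with a smooth real point $o$. There is a geodesically complete cubic special geometry with the following properties.}

\textit{i) For an open cone of charges, there is a moduli space of stable $Z=0$ attractors which (\ref{zu}) identifies with an open neighbourhood of $o$ in $Y$.}

\textit{ii) For an open cone of charges, there is a manifold of stable non-BPS $Z\neq0$ attractors of real dimension $k+1$.}

\textit{iii) If $Y$ has finitely many automorphisms, then for all $Q$ outside a proper algebraic subset, no non-zero infinitesimal duality annihilates $Q$.}
\medskip

After a Veronese re-embedding, we may assume that $Y$ spans $\PP^{m-1}$, that $m\geq4$, and that $Y$ is cut out as a scheme by quadrics \cite{Mum}. Regard quadrics as symmetric matrices $q$, and define
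\begin{equation}
\Lambda=\left\{X\in\mathrm{Sym}_m(\R):\ \tr(qX)=0\ \text{ for all quadrics }q\text{ containing }Y\right\}.
\end{equation}
This is the space of Hankel forms of $Y$, familiar from the study of sums of squares \cite{BSV}. The real points of $Y$ are Zariski dense. So $\Lambda$ is spanned by the matrices $\psi\psi^T$ with $[\psi]\in Y(\R)$, and it contains a positive definite matrix. Choose a basis in which that matrix is $\mathbf 1$ and $o=[1:0:\dots:0]$. Let $\sigma_j(X)$ be the sum of the principal $j\times j$ minors of $X$. Our cubic is
\begin{equation}
f=\sigma_3|_\Lambda,\qquad n=\dim\Lambda .
\end{equation}

The polynomial $\sigma_3$ is hyperbolic with respect to $\mathbf 1$ in the sense of G\aa rding \cite{Gar}. Its hyperbolicity cone is convex, contains the positive definite matrices, and lies in $\{\sigma_1>0,\ \sigma_2>0\}$, which contains no line. Let $\cK$ be its intersection with $\Lambda$. For $\lambda\in\cK$ and real $\xi\neq0$, hyperbolicity gives
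\[
f(\lambda+s\xi)=f(\lambda)\prod_{j=1}^3(1+s\,\epsilon_j),\qquad\epsilon_j\in\R .
\]
The $\epsilon_j$ are not all zero, since otherwise $\cK$ would contain a line. So $G(\xi,\xi)=\sum\epsilon_j^2>0$. The hypersurface $\{f=1\}\cap\cK$ is closed in $\Lambda$, because $f$ vanishes on $\partial\cK$. A closed projective special real manifold is complete \cite{CNS}, and the special K\"ahler manifold built from a complete one is complete \cite{CHM}.

Every $3\times3$ minor vanishes to second order on matrices of rank one. So $[\psi]\mapsto[\psi\psi^T]$ embeds $Y$ in $\Sigma$. The point $o$ goes to the matrix unit $v_0=E_{11}$. Let $X'$ be $X$ with its first row and column removed. The coefficient of $X_{11}$ in $\sigma_3(X)$ is $\sigma_2(X')$, so
\begin{equation}
d_{v_0}(X,X)=2\sigma_2(X')=(\tr X')^2-\tr X'^2 . \label{dv}
\end{equation}
This form is Lorentzian in $X'$ and positive on $\mathbf 1'$. It is therefore non-degenerate on every subspace containing $\mathbf 1'$, and $\ker d_{v_0}=\{X\in\Lambda:X'=0\}$. With $e=(1,0,\dots,0)^T$, this kernel consists of the matrices $e\psi^T+\psi e^T$ such that $e^Tq\psi=0$ for all $q$. It is the tangent space to the cone over $Y$, of dimension $k+1$. So $[v_0]$ is regular and $Y$ is a component of $\Sigma$. Since $\mathbf 1+sv_0\in\cK$ for $s\geq0$, consequences \textbf{1}--\textbf{3} of \textbf{B} give \textit{i)}.

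For \textit{ii)}, take $\lambda=\mathbf 1$ and use
\[
\sigma_3(\mathbf 1+X)=\tbinom m3+\tbinom{m-1}2\,\sigma_1(X)+(m-2)\,\sigma_2(X)+\sigma_3(X).
\]
The normalized vector is $v=\frac m3v_0$. The orthogonal complement of $v,v'$ is $\{\tr X=X_{11}=0\}$. On it, by (\ref{dv}),
\[
-\frac{c(v,X,X)}{G(X,X)}=\frac m{3(m-2)}\,\frac{\tr X'^2}{\tr X^2}\in\left[0,\tfrac23\right].
\]
So $0\leq\beta_a<1$ for all $a$, and \textbf{C} applies.

For \textit{iii)}, the condition that no non-zero infinitesimal duality annihilates $Q$ is Zariski open. It is therefore enough to check it for one charge. Take a charge as in \textit{i)}, with moduli space $N$, and let $\Theta$ be an infinitesimal duality with $\Theta Q=0$.

The local flow of $\Theta$ on $\cM$ preserves $V(\cdot,Q)$, and hence $N$. It acts equivariantly on $w$, which is constant on $N$, so $\Theta w=0$. Thus $\Theta$ preserves $T$ and acts on $T/\C w\cong\C^n$. By (\ref{line}), the class of $\Omega(z)$ in this quotient is $z-u$ for $z\in N$. So $\Theta$ is tangent to an open piece of $Y\subset\PP^{n-1}$, and hence to all of $Y$. It generates a connected group of automorphisms of $Y$, which must be trivial. Since $Y$ is irreducible and spans $\PP^{n-1}$, $\Theta$ acts on $T/\C w$ as a scalar.

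The scalar is zero, because $\Theta$ preserves the cubic form $\langle\partial_i\partial_j\Omega,\partial_k\Omega\rangle=-d_{ijk}$, which is the second fundamental form of $\cL$ at $w$ up to a factor. As $\Theta$ also preserves the $h$-orthogonal complement of $w$, it vanishes on $T$. Being real, it vanishes on $T\oplus\bar T=\C^{2n+2}$. This proves \textbf{D}.

For instance, let $Y$ be a smooth intersection of three real quadrics in $\PP^4$ with a real point. It is a curve of genus five, and the model has $n=15-3=12$ vector multiplets. Each non-BPS class then has an open cone of charges with discrete stabilizer, whose stable attractors have two real flat directions.

\bigskip

We close with type IIA theory on a Calabi--Yau threefold, described at large volume by its intersection numbers $d_{ijk}$. Suppose the threefold is fibred over a smooth surface with $h^{1,1}=\rho\geq3$. The pull-back of any class of square zero lies in $\Sigma$, so $\Sigma$ contains a quadric of dimension $\rho-2$. By \textbf{B}, an open cone of charges has $Z=0$ critical points with at least $\rho-2$ complex flat directions, and their Hessian signature is (\ref{sig}). This remains true when reducible fibres or extra sections break the $SO(1,\rho-1)$ symmetry of the intersection form of the base. For a smooth Weierstrass model with $n=\rho+1$, over a base with $c_1^2\neq0$, the cubic is of the form (\ref{ex}), so the bound $n-2$ is reached by such compactifications.

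All these statements concern the two-derivative theory. Statement \textbf{A} applies to the quantum-corrected prepotential as well, whereas the flat directions in \textbf{B}--\textbf{D} rely on its cubic form and need not survive corrections. We have not classified the $Z\neq0$ critical points of a general cubic, nor the moduli spaces at non-generic charges.

\begin{thebibliography}{99}

\bibitem{FKS} S.~Ferrara, R.~Kallosh and A.~Strominger, \textit{$\mathcal N=2$ extremal black holes}, hep-th/9508072.

\bibitem{FGK} S.~Ferrara, G.~W.~Gibbons and R.~Kallosh, \textit{Black holes and critical points in moduli space}, hep-th/9702103.

\bibitem{BFGM} S.~Bellucci, S.~Ferrara, M.~G\"unaydin and A.~Marrani, \textit{Charge orbits of symmetric special geometries and attractors}, hep-th/0606209.

\bibitem{FM} S.~Ferrara and A.~Marrani, \textit{On the moduli space of non-BPS attractors for $\mathcal N=2$ symmetric manifolds}, arXiv:0706.1667.

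\bibitem{FMrev} S.~Ferrara and A.~Marrani, \textit{Black hole attractors in extended supergravity}, arXiv:0708.1268.

\bibitem{TT} P.~K.~Tripathy and S.~P.~Trivedi, \textit{Non-supersymmetric attractors in string theory}, hep-th/0511117.

\bibitem{NTT} S.~Nampuri, P.~K.~Tripathy and S.~P.~Trivedi, \textit{On the stability of non-supersymmetric attractors in string theory}, arXiv:0705.4554.

\bibitem{CFM} A.~Ceresole, S.~Ferrara and A.~Marrani, \textit{4d/5d correspondence for the black hole potential and its critical points}, arXiv:0707.0964.

\bibitem{ZZ} A.~Zhang and Y.~Zhou, \textit{Horizon resonances, near-extremal thermodynamics and singular non-BPS black holes in Calabi--Yau compactifications}, arXiv:2611.39093.

\bibitem{DFT} R.~D'Auria, S.~Ferrara and M.~Trigiante, \textit{Critical points of the black-hole potential for homogeneous special geometries}, hep-th/0701090.

\bibitem{BMOS} S.~Bellucci, A.~Marrani, E.~Orazi and A.~Shcherbakov, \textit{Attractors with vanishing central charge}, arXiv:0707.2730.

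\bibitem{CDF} A.~Ceresole, R.~D'Auria and S.~Ferrara, \textit{The symplectic structure of $\mathcal N=2$ supergravity and its central extension}, hep-th/9509160.

\bibitem{CVP} E.~Cremmer and A.~Van Proeyen, \textit{Classification of K\"ahler manifolds in $\mathcal N=2$ vector multiplet supergravity couplings}, Class. Quant. Grav. \textbf{2} (1985) 445.

\bibitem{FMY} S.~Ferrara, A.~Marrani and A.~Yeranyan, \textit{Freudenthal duality and generalized special geometry}, arXiv:1102.4857.

\bibitem{BM} E.~Bierstone and P.~D.~Milman, \textit{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988) 5.

\bibitem{FMOT} S.~Ferrara, A.~Marrani, E.~Orazi and M.~Trigiante, \textit{Dualities near the horizon}, arXiv:1305.2057.

\bibitem{GST} M.~G\"unaydin, G.~Sierra and P.~K.~Townsend, \textit{The geometry of $\mathcal N=2$ Maxwell--Einstein supergravity and Jordan algebras}, Nucl. Phys. \textbf{B242} (1984) 244.

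\bibitem{LM} J.~M.~Landsberg and L.~Manivel, \textit{Legendrian varieties}, math/0407279.

\bibitem{Shm} M.~Shmakova, \textit{Calabi--Yau black holes}, hep-th/9612076.

\bibitem{Mum} D.~Mumford, \textit{Varieties defined by quadratic equations}, in \textit{Questions on Algebraic Varieties} (C.I.M.E., Varenna 1969), Cremonese, Rome, 1970.

\bibitem{BSV} G.~Blekherman, R.~Sinn and M.~Velasco, \textit{Do sums of squares dream of free resolutions?}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017) 175.

\bibitem{Gar} L.~G\aa rding, \textit{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959) 957.

\bibitem{CNS} V.~Cort\'es, M.~Nardmann and S.~Suhr, \textit{Completeness of hyperbolic centroaffine hypersurfaces}, arXiv:1407.3251.

\bibitem{CHM} V.~Cort\'es, X.~Han and T.~Mohaupt, \textit{Completeness in supergravity constructions}, arXiv:1101.5103.

\end{thebibliography}

\end{document}
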